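\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newcommand{\e}{\mathrm{e}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Has}{H_\mathrm{as}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tJ}{\widetilde{J}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\begin{center}
{\Large\textbf{Spectral type and asymptotic completeness\\[.2em] in the regular Smilansky model}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\textbf{Abstract.} We determine the spectral type of $H=-\Delta+\omega^2y^2-\lambda y^2V(xy)$ for every coupling constant and every bounded short-range profile $V$. We prove asymptotic completeness, exclude singular continuous spectrum, and find the multiplicity of the absolutely continuous one. The eigenvalues are positive, and they are locally finite if $V$ decays with a power larger than two. They may be present even when the spectrum is the whole real line. Completeness extends to intervals, to multiple channels, and to the original singular model, where it answers a question of Naboko and Solomyak.

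\bigskip

\textbf{Mathematical Subject Classification (2020).} 81Q10, 35J10, 35P25

\bigskip

\textbf{Keywords.} Smilansky model, spectral transition, asymptotic completeness, embedded eigenvalues

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Smilansky \cite{Sm04} observed that a particle coupled to a single oscillator can behave irreversibly. His model has the Hamiltonian
\begin{equation}\label{HSmil}
H_\mathrm{Sm}=-\frac{\partial^2}{\partial x^2}+\frac12\Big(-\frac{\partial^2}{\partial y^2}+y^2\Big)+\lambda y\delta(x)\,,
\end{equation}
which ceases to be bounded from below when $|\lambda|$ exceeds $\sqrt2$. The rigorous analysis was begun by Solomyak \cite{So04}. Naboko and Solomyak \cite{NS06} used Jacobi matrices to find the absolutely continuous spectrum with its multiplicity, and they left open whether there is a singular continuous component. Several oscillators were treated in \cite{ES05}. Guarneri \cite{Gu11, Gu18} studied the escape of wave packets and wave operators for variants of \eqref{HSmil}.

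In response to a question from \cite{Gu11}, Barseghyan and Exner \cite{BE14} introduced a regular version of the model. Up to a cut-off, which we restore in Section~\ref{s:ext}, it is the operator
\begin{equation}\label{H}
H=-\Delta+U\,,\qquad U(x,y)=\omega^2y^2-\lambda y^2V(xy)\,,
\end{equation}
on $L^2(\R^2)$, with $\omega>0$. Its behavior is governed by the comparison operator
\begin{equation}\label{L}
L=-\frac{\D^2}{\D z^2}+\omega^2-\lambda V(z)
\end{equation}
on $L^2(\R)$. For compactly supported $V\ge0$ with a bounded derivative they proved that $H$ is bounded from below if $L\ge0$, and that $\sigma(H)=\R$ if $\inf\sigma(L)<0$. In \cite{BE17} they added that $\sigma(H)=[0,\infty)$ if $\inf\sigma(L)=0$. For $\inf\sigma(L)>0$ they found $\sigma_\mathrm{ess}(H)=[\omega,\infty)$ and a nonempty discrete spectrum obeying a moment bound; see also the survey \cite{Ex20}. These results describe the spectrum as a set. They do not exclude that it is dense pure point in the supercritical case, and so they do not show that the particle escapes.

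The aim of this paper is to determine the spectral type and the long-time behavior of all states. We take any $\lambda\in\R$ and assume only that $V$ is real, measurable, and
\begin{equation}\label{decay}
|V(z)|\le C\jb{z}^{-\rho}\quad\text{for some }\rho>1\,,\qquad \jb{z}:=(1+z^2)^{1/2}.
\end{equation}
We show that every state orthogonal to the eigenfunctions splits asymptotically into a free wave moving along the $x$-axis and waves moving along the $y$-axis, one for \emph{each} nonpositive eigenvalue of $L$. Hence $\sigma_\mathrm{sc}(H)=\emptyset$, and the absolutely continuous part of $H$ is known up to unitary equivalence (Theorem~\ref{th:main}). The eigenvalues are positive, and for $\rho>2$ they have no finite accumulation point (Theorems~\ref{th:pos} and~\ref{th:fin}). The restrictions $\rho>1$ and $\rho>2$ are both sharp. One might expect from the singular model that the supercritical spectrum is purely absolutely continuous, but this is false in general (Theorem~\ref{th:emb}). In the last section we treat intervals and multiple channels, and we prove that $\sigma_\mathrm{sc}(H_\mathrm{Sm})=\emptyset$.

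The completeness proof follows the method of Enss \cite{En78} in a two-space form, cf.~\cite{Da80, Wh86}. The main obstacles are that $H$ does not control the kinetic energy, and that the coupling between transverse modes does not decay along a supercritical channel. We remove this coupling by an operator version of the correction term in the Weyl sequence of \cite{BE14}. We do not decide whether the eigenvalues of $H$ can tend to $+\infty$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Escape channels}\label{s:ch}

We may suppose that $\rho<\frac52$. Since $|U|\le Cy^2$, the Faris--Lavine theorem \cite[Thm.~X.38]{RS} shows that $H$ is essentially self-adjoint on $C_0^\infty(\R^2)$. Thus $D(H)$ consists of all $\psi\in L^2$ with $H\psi\in L^2$ in the sense of distributions, and such functions belong to $W^{2,2}$ on every strip $|y|<R$. We write $\|\psi\|_H=\|\psi\|+\|H\psi\|$. Scalar products are linear in the second argument, and $(\cdot,\cdot)_x$, $(\cdot,\cdot)_y$ refer to integration in one variable.

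We have $H=-\partial_y^2+K_y$, where $K_y=-\partial_x^2+U(\cdot,y)$. We denote by $K_y[\psi]$ the quadratic form of $K_y$ at $\psi(\cdot,y)$. For $y\ne0$ the unitary dilations $(S_yf)(x)=|y|^{1/2}f(xy)$ satisfy
\begin{equation}\label{scaling}
K_yS_y=y^2S_yL\,,\qquad \partial_yS_y=y^{-1}S_y\Lambda\,,\qquad \Lambda:=z\frac{\D}{\D z}+\frac12\,.
\end{equation}
As $\sigma_\mathrm{ess}(L)=[\omega^2,\infty)$, the operator $L$ has finitely many nonpositive eigenvalues $\mu_1<\dots<\mu_m\le0$, possibly none. The rest of its spectrum lies in $[\gamma,\infty)$ for some $\gamma>0$. The real normalized eigenfunctions $h_j$ decay exponentially together with $h_j'$ and $h_j''$. Let $P=P(y)$ be the projection onto the span of $S_yh_1,\dots,S_yh_m$, and let $Q=1-P$. These projections commute with $K_y$, and \eqref{scaling} gives
\begin{equation}\label{PQ}
K_yQ\ge\gamma y^2Q\,,\qquad \|P'(y)\|\le C|y|^{-1},\qquad \|P''(y)\|\le Cy^{-2}.
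\end{equation}

The asymptotic dynamics acts on $L^2(\R^2)\oplus L^2(\R)^m$ and is generated by
$$
\Has=H_0\oplus T_1\oplus\dots\oplus T_m\,,\qquad H_0=-\Delta+\omega^2y^2,\qquad T_j=-\frac{\D^2}{\D y^2}+\mu_jy^2.
$$
We write vectors as $f=(f_0,g_1,\dots,g_m)$ with $f_0=\sum_{n\ge0}u_n(x)\phi_n(y)$, where $\phi_n$ are the normalized oscillator eigenfunctions. On $u_n$ the operator $H_0$ acts as $-\D^2/\D x^2+E_n$ with $E_n=(2n+1)\omega$. The set $\mathcal T$ of \emph{thresholds} consists of the numbers $E_n$, and also of zero if $0\in\sigma(L)$.

Fix a smooth even function $\chi$ with $0\le\chi\le1$, which vanishes on $[-1,1]$ and equals one outside $[-2,2]$. We put
$$
J_jg=\chi(y)g(y)\,S_yh_j\,,\qquad Jf=\chi(x)f_0+\sum_{j=1}^mJ_jg_j\,.
$$
The first lemma says that a state of bounded energy has no other way to infinity.

\begin{lemma}\label{l:apriori}
For $\psi\in D(H)$ each of the quantities
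$$
\text{\rm(a) }\|\jb{y}^{-1}\nabla\psi\|,\quad \text{\rm(b) }\|H_0^{1/2}\chi(x)\psi\|,\quad
\text{\rm(c) }\|y\chi(y)Q\psi\|,\quad \text{\rm(d) }\|T_jJ_j^*\psi\|
$$
is bounded by $C\|\psi\|_H$. The operator $(1-JJ^*)(H+i)^{-1}$ is compact.
\end{lemma}

\begin{proof}
It suffices to prove the bounds for $\psi\in C_0^\infty$. For a real bounded Lipschitz function $w$ we have
\begin{equation}\label{IMS}
\|\nabla(w\psi)\|^2+\int U|w\psi|^2\,\D x\,\D y=\mathrm{Re}\,(w^2\psi,H\psi)+\|\psi\nabla w\|^2.
\end{equation}
The choice $w=\jb{y}^{-1}$ gives (a). The choice $w=\chi(x)$ gives (b), because $U\ge\frac12\omega^2y^2-C$ for $|x|\ge1$.

Next, for $y\ne0$ we have $HQ\psi=QH\psi+F$ with $F=2P'\partial_y\psi+P''\psi$. Applying \eqref{IMS} to $Q\psi$, with $w=w(y)$ vanishing for $|y|\le1$, we get
\begin{equation}\label{closed}
\gamma\|ywQ\psi\|^2\le\int w^2K_y[Q\psi]\,\D y\le\mathrm{Re}\,(w^2Q\psi,H\psi+F)+\|w'Q\psi\|^2.
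\end{equation}
By (a) and \eqref{PQ} we have $\|wF\|\le C\|\psi\|_H$, and (c) follows. By Fatou's lemma, \eqref{closed} remains valid for all $\psi\in D(H)$. The bound (d) follows from (a), \eqref{scaling} and the identity
$$
T_jJ_j^*\psi=J_j^*H\psi-2\big(\partial_y(\chi S_yh_j),\partial_y\psi\big)_x-\big(\partial_y^2(\chi S_yh_j),\psi\big)_x\,.
$$

Finally, $1-JJ^*=1-\chi(x)^2-\chi(y)^2P$. Let $\psi_k\to0$ weakly in $D(H)$. By (a) and Rellich's theorem, $\psi_k\to0$ in $L^2_\mathrm{loc}$. Since the $h_j$ decay, $(1-JJ^*)\psi_k\to0$ in $L^2$ of every strip $|y|<R$. For $|y|>R\ge2$ our operator equals $(1-\chi(x)^2)Q-\chi(x)^2P$. This region contributes $\mathcal O(R^{-1})$ uniformly in $k$, by (c) and the bound $\|\chi(x)P(y)\|\le C\e^{-c|y|}$.
\end{proof}

The difference $HJ_jg-J_jT_jg$ contains a term proportional to $y^{-1}g'$. For $\mu_j<0$ it does not decay, since the momentum grows like $|y|$. We therefore introduce
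$$
\tJ_jg=J_jg-\frac{\chi(y)g'(y)}{2y^3}\,S_y(z^2h_j)\,,\qquad B_j=H\tJ_j-\tJ_jT_j\,.
$$
The profile $z^2h_j$ is the one used for the ground state in \cite{BE14}.

\begin{lemma}\label{l:corr}
If $g\in D(T_j^2)$, then $\tJ_jg\in D(H)$ and
$$
\|\jb{x}^2(\tJ_j-J_j)g\|+\|\jb{x}^2B_jg\|\le C[g]_j\,,\quad [g]_j:=\|\jb{y}^{-2}g\|+\|\jb{y}^{-2}T_jg\|\,.
$$
\end{lemma}

\begin{proof}
We drop the index $j$. For a coefficient $b(y)$ and a profile $v(z)$, formula \eqref{scaling} gives
$$
H(bS_yv)=(Tb)S_yv+y^2b\,S_y(L-\mu)v-\frac{2b'}{y}S_y\Lambda v-\frac{b}{y^2}S_y(\Lambda^2-\Lambda)v\,.
$$
We use it with $b=\chi g$, $v=h$, and with $b=ag'$, $v=z^2h$, where $a=-\frac12\chi y^{-3}$. Since $(L-\mu)(z^2h)=-4\Lambda h$, the two terms containing $\chi y^{-1}g'S_y\Lambda h$ cancel. Moreover,
$$
T(ag')-a(Tg)'=-2\mu yag-2a'g''-a''g'.
$$
Hence $Bg$ is a finite sum of terms $\beta(y)S_yv$, where $v$ is a fixed exponentially decaying function, $\beta=0$ for $|y|\le1$, and $|\beta|\le C(y^{-2}|g|+|y|^{-3}|g'|+y^{-4}|g''|)$. The function $(\tJ-J)g$ has the same form. The one-dimensional version of \eqref{IMS} with $w=\jb{y}^{-3}$ gives $\|\jb{y}^{-3}g'\|\le C[g]$, and $g''=\mu y^2g-Tg$ gives $\|\jb{y}^{-4}g''\|\le C[g]$. The weight $\jb{x}^2$ is absorbed by $v$, because $|x|\le|xy|$ for $|y|\ge1$.
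\end{proof}

We put $\tJ f=f_0+\sum_j\tJ_jg_j$ and $B=H\tJ-\tJ\Has$, so that $B$ acts on $f_0$ as multiplication by $-\lambda y^2V(xy)$. Since $|y|^{2-\rho}$ is locally square integrable, \eqref{decay} implies
\begin{equation}\label{horiz}
\big\|\jb{y}\,y^2V(xy)\phi_n(y)\big\|_{L^2(\D y)}\le C_n\jb{x}^{-\rho}.
\end{equation}
Let $I$ be a bounded interval. For $f\in\mathrm{Ran}\,\one_I(\Has)$ only finitely many $u_n$ can be nonzero, and for $s=0,1$ we obtain
\begin{equation}\label{Bbound}
\|(\tJ-J)f\|+\|\jb{x}^sBf\|\le C_I\Big(\sum_n\|\jb{x}^{s-\rho}u_n\|+\sum_j[g_j]_j\Big).
\end{equation}
By Rellich's theorem, $(\tJ-J)\one_I(\Has)$ and $\jb{x}B\one_I(\Has)$ are therefore compact.

It remains to split each channel into outgoing and incoming states. For the inverted oscillator we use its well-known equivalence to the generator of dilations, cf.~\cite{BCHM05}.

\begin{lemma}\label{l:prop}
Let $T$ be either $-\D^2/\D\xi^2+E_*$ or $-\D^2/\D\xi^2-\kappa^2\xi^2$, $\kappa>0$, on $L^2(\R)$. There are bounded operators $\Gamma_\pm$ commuting with the reflection of $\xi$, such that $\Gamma_++\Gamma_-=1$, and both $\Gamma_\mp\e^{-itT}$ and $\Gamma_\mp^*\e^{-itT}$ tend strongly to zero as $t\to\pm\infty$. For $s\ge1$ and $\varphi\in C_0^\infty(\R)$, vanishing near $E_*$ in the first case,
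$$
\|\jb{\xi}^{-s}\e^{-itT}\varphi(T)\Gamma_\pm\|\le C\jb{t}^{-s},\qquad \pm t\ge0\,.
$$
In the second case $T$ is unitarily equivalent to $-i\,\D/\D\tau$ on $L^2(\R;\mathbb C^2)$.
\end{lemma}

\begin{proof}
We consider the upper sign, the other being analogous. Let $p$ be the Fourier variable. In the first case put $\Gamma_+=\one_{p>0}\one_{\xi>0}+\one_{p<0}\one_{\xi<0}$. The strong limits hold because $\xi$ and $p$ have asymptotically the same sign under the free evolution as $t\to+\infty$. Choose $\varepsilon>0$ such that $|p|\ge\varepsilon$ on the support of $\varphi(p^2+E_*)$. The kernel of $\e^{-itT}\varphi(T)\one_{p>0}$ is an integral over $p$ with the phase $p(\xi-\xi')-tp^2$. For $\xi'>0$ and $|\xi|\le\varepsilon t$ the derivative of the phase has modulus at least $\xi'+\varepsilon t$, so the kernel is $\mathcal O((1+\xi'+t)^{-N})$ for any $N$. For $|\xi|>\varepsilon t$ the weight gives the factor $\jb{t}^{-s}$. Negative momenta are treated symmetrically.

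In the second case the unitary map $g\mapsto G=\e^{ip^2/4\kappa}\mathcal F(\e^{i\kappa\xi^2/2}g)$ takes $T$ to $-2i\kappa(p\,\partial_p+\frac12)$. In terms of the vector $\Phi(\tau)$ with the components $\sqrt{2\kappa}\,\e^{\kappa\tau}G(\pm\e^{2\kappa\tau})$, this is $-i\,\D/\D\tau$. Thus $\e^{-itT}$ is the shift by $t$, and $\Gamma_\pm=\one_{\pm\tau>0}$ have the required strong limits.

The norm $\|\jb{\xi}^{-1}g\|$ is the $W^{-1,2}$ norm of $\e^{-ip^2/4\kappa}G$. We estimate the part coming from $(1-\chi)G$ by its $L^1$ norm. The remaining part equals $2i\kappa\,G_1\,\partial_p\e^{-ip^2/4\kappa}$ with $G_1=\chi G/p$, so its $W^{-1,2}$ norm is at most $C(\|G_1\|+\|G_1'\|)$. Together these bounds give
$$
\|\jb{\xi}^{-1}g\|\le C\big(\|\e^{-\kappa|\tau|/2}\Phi\|+\|\e^{-\kappa|\tau|/2}\Phi'\|\big).
$$
Both $\varphi(T)$ and $T\varphi(T)$ are convolutions with Schwartz functions. For any such function $\vartheta$, the kernel $\e^{-\kappa|\tau|/2}\vartheta(\tau-t-\tau')\one_{\tau'>0}$ has Hilbert--Schmidt norm $\mathcal O(\jb{t}^{-N})$ for $t\ge0$ and any $N$.
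\end{proof}

From now on $\Gamma_\pm$ denote the direct sums of these operators over all the one-dimensional components of $\Has$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Continuous spectrum}

Our main result covers the subcritical, critical and supercritical cases at once.

\begin{theorem}\label{th:main}
Assume \eqref{decay}. For every $\lambda\in\R$ the wave operators
$$
\Omega_\pm=\mathop{\text{\rm s-lim}}_{t\to\pm\infty}\e^{itH}J\e^{-it\Has}
$$
exist and are isometric. The range of each is the orthogonal complement of the eigenfunctions of $H$. In particular, $\sigma_\mathrm{sc}(H)=\emptyset$ and the absolutely continuous part of $H$ is unitarily equivalent to $\Has$. Any compact subset of $\R\setminus\mathcal T$ contains only finitely many eigenvalues, counted with multiplicity.
\end{theorem}

\begin{proof}
We write $X\sim Y$ if $X-Y$ is compact.

\emph{Existence.} Let $\varphi\in C_0^\infty(\R\setminus\mathcal T)$. By \eqref{Bbound} and Lemma~\ref{l:prop} the compact operators $B_t=B\e^{-it\Has}\varphi(\Has)\Gamma_\pm$ satisfy $\|B_t\|\le C\jb{t}^{-\min\{\rho,2\}}$ for $\pm t\ge0$. Since $\Has$ is absolutely continuous, we may replace $J$ by $\tJ$ in the limit. Hence the limit exists on the range of $\varphi(\Has)\Gamma_\pm$, and
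\begin{equation}\label{Cook}
\Omega_\pm\varphi(\Has)\Gamma_\pm=\tJ\varphi(\Has)\Gamma_\pm+i\int_0^{\pm\infty}\e^{itH}B_t\,\D t\;\sim\;J\varphi(\Has)\Gamma_\pm\,.
\end{equation}
The vectors on which the limit exists form a closed subspace invariant under $\e^{is\Has}$. It contains $\e^{is\Has}\varphi(\Has)\Gamma_\pm\e^{-is\Has}f$, which tends to $\varphi(\Has)f$ as $s\to\pm\infty$. It is therefore the whole space. As usual, $\Omega_\pm$ intertwine $\Has$ and $H$, so their ranges lie in the absolutely continuous subspace.

The ranges of the $J_j$ are mutually orthogonal, and $\|\chi(x)S_yh_j\|\to0$ as $|y|\to\infty$. Each component of $\e^{-it\Has}f$ leaves every bounded set. Hence $\|J\e^{-it\Has}f\|\to\|f\|$, and $\Omega_\pm$ are isometric.

\emph{Comparison of functions of $H$ and $\Has$.} We claim that
\begin{equation}\label{compact}
\varphi(H)\sim J\varphi(\Has)J^*\qquad\text{for all }\varphi\in C_0^\infty(\R)\,.
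\end{equation}
Put $X=\varphi(H)J-J\varphi(\Has)$ and $I=[-M,M]$. The operator
$$
(\e^{itH}\tJ-\tJ\e^{it\Has})\one_I(\Has)=i\int_0^t\e^{isH}B\one_I(\Has)\,\e^{i(t-s)\Has}\,\D s
$$
is compact, with norm $\mathcal O(|t|)$. Integrating it against the Fourier transform of $\varphi$, we see that $X\one_I(\Has)$ is compact. By parts (b) and (d) of Lemma~\ref{l:apriori} the operator $|\Has|^{1/2}J^*\varphi(H)$ is bounded, so $\|X(1-\one_I(\Has))\|=\mathcal O(M^{-1/2})$ as $M\to\infty$. Thus $X$ is compact. The same lemma gives $\varphi(H)\sim\varphi(H)JJ^*$, and \eqref{compact} follows.

\emph{Completeness.} For real $\varphi\in C_0^\infty(\R\setminus\mathcal T)$, relations \eqref{Cook} and \eqref{compact} yield
\begin{equation}\label{Enss}
\varphi(H)\sim\Omega_+\varphi(\Has)\Gamma_+J^*+\Omega_-\varphi(\Has)\Gamma_-J^*.
\end{equation}
The projection $P_\mathrm{s}$ onto the singular subspace of $H$ annihilates the right-hand side, so $P_\mathrm{s}\varphi(H)$ is compact. Consequently $P_\mathrm{s}\one_I(H)$ has finite rank for every compact $I\subset\R\setminus\mathcal T$. This proves the claim about eigenvalues. Since $\mathcal T$ is countable, it also proves that $\sigma_\mathrm{sc}(H)=\emptyset$.

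Finally, let $\psi$ be an absolutely continuous vector with $\Omega_+^*\psi=0$. The vectors $\psi_t=\e^{-itH}\psi$ tend weakly to zero, so \eqref{Enss} and Lemma~\ref{l:prop} give
$$
(\psi,\varphi(H)\psi)=(\psi_t,\varphi(H)\psi_t)=\big(\Gamma_-^*\e^{-it\Has}\varphi(\Has)\Omega_-^*\psi,\,J^*\psi_t\big)+o(1)\to0
$$
as $t\to+\infty$. Since $\varphi$ is arbitrary, $\psi=0$. The argument for $\Omega_-$ is the same.
\end{proof}

Thus to every $\psi$ orthogonal to the eigenfunctions there corresponds a unique $f$ such that, in the $L^2$ norm as $t\to+\infty$,
$$
\e^{-itH}\psi=\e^{-itH_0}f_0+\sum_{j=1}^m|y|^{1/2}h_j(xy)\,(\e^{-itT_j}g_j)(y)+o(1)\,.
$$
The spectral transition takes the following form.

\begin{corollary}
The set $\sigma_\mathrm{ac}(H)$ equals $[\omega,\infty)$, $[0,\infty)$ or $\R$ according to whether $\inf\sigma(L)$ is positive, zero or negative. Its multiplicity at almost every $E$ is
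$$
2\,\#\{j:\mu_j<0\}\quad\text{if }E<0\,,\qquad 2m+2\,\#\{n:E_n<E\}\quad\text{if }E>0\,.
$$
\end{corollary}

\begin{remark}
The theorem fails for $\rho=1$. Take $V(z)=\jb{z}^{-1}$, $\lambda\ne0$, and $f_t=\e^{-itH_0}(u\phi_0)$ with $0\ne\hat u\in C_0^\infty(\R\setminus\{0\})$. For large $t$ we have $\|y^2V(xy)f_t\|\le C/t$ and $(f_t,y^2V(xy)f_t)\ge c/t$. If $\|\e^{-itH}\psi-f_t\|\to0$ held for some $\psi$, the bounded function $(\e^{-itH}\psi,f_t)$ would have the derivative $-i\lambda(f_t,y^2V(xy)f_t)+o(1/t)$, which is impossible.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Point spectrum}

We begin with low energies. The hyperbolic dilations $(x,y)\mapsto(x/s,sy)$ preserve $V(xy)$, so Weidmann's proof of the virial theorem \cite{We67} can be adapted without any smoothness of $V$.

\begin{theorem}\label{th:pos}
Assume \eqref{decay}. There is a $c>0$ such that $H$ has no eigenvalues in $(-\infty,c)$. Its spectrum in this interval is thus purely absolutely continuous.
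\end{theorem}

\begin{proof}
Let $H\psi=E\psi$ and $\|\psi\|=1$.

\emph{Step 1: $yJ_j^*\psi\in L^2$ whenever $\mu_j<0$.} Let $g\in C_0^\infty(\R)$. Integration by parts and Lemma~\ref{l:apriori}(a) give $(\psi,\tJ_jg)=(J_j^*\psi+v_0,g)$ with $\jb{y}^2v_0\in L^2$. Lemma~\ref{l:corr} and the Hahn--Banach theorem give $(\psi,B_jg)=(v_1,g)+(v_2,T_jg)$ with $\jb{y}^2v_1,\jb{y}^2v_2\in L^2$. Since $(\psi,(H-E)\tJ_jg)=0$, the function $G=J_j^*\psi+v_0+v_2\in L^2$ solves
$$
(T_j-E)G=v\,,\qquad v:=-v_1-Ev_2\,.
$$
Put $\kappa=\sqrt{-\mu_j}$. By the Liouville--Green approximation \cite[Ch.~6]{Ol74} the homogeneous equation has solutions
$$
y^{-1/2}\exp\Big(\pm i\Big(\frac{\kappa y^2}{2}+\frac{E}{2\kappa}\ln y\Big)\Big)(1+o(1))\,,\qquad y\to+\infty\,,
$$
and no nontrivial combination of them is square integrable. Hence $G$ is the solution obtained by variation of constants from $+\infty$, and for large $y$
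$$
|G(y)|\le Cy^{-1/2}\int_y^\infty s^{-1/2}|v(s)|\,\D s\le Cy^{-5/2}.
$$
The same holds at $-\infty$, and the claim follows.

\emph{Step 2: the virial identity.} For compactly supported $w=w(y)$, formula \eqref{IMS} reads
\begin{equation}\label{IMS2}
\int w^2K_y[\psi]\,\D y+\|\partial_y(w\psi)\|^2=E\|w\psi\|^2+\|w'\psi\|^2.
\end{equation}
For $|y|\ge2$ we have $K_y[\psi]=K_y[Q\psi]+y^2\sum_j\mu_j|J_j^*\psi|^2$, so the negative part of $K_y[\psi]$ is integrable by Step~1. Take $w=1-\chi(y/R)$ and let $R\to\infty$. We find that $\partial_y\psi\in L^2$, that $K_y[\psi]$ is integrable, and that $\int K_y[\psi]\,\D y+\|\partial_y\psi\|^2=E$.

The function $\psi_s(x,y)=\psi(x/s,sy)$ satisfies $K_y\psi_s-s^{-4}\partial_y^2\psi_s=s^{-2}E\psi_s$. We insert this equation and that for $\psi$ into $(w\psi,K_y\psi_s)=(K_y\psi,w\psi_s)$ and let $R\to\infty$. This gives
$$
(1-s^{-4})(\partial_y\psi,\partial_y\psi_s)=(1-s^{-2})E\,(\psi,\psi_s)\,.
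$$
Dividing by $1-s^{-2}$ and letting $s\to1$, we obtain
\begin{equation}\label{virial}
\|\partial_y\psi\|^2=\int K_y[\psi]\,\D y=\frac E2\,.
\end{equation}
In particular, $E>0$.

\emph{Step 3: a uniform bound.} Suppose that $E\le1$ and put $M^2=\|\partial_y\psi\|^2+\|\jb{y}^{-1}\psi\|^2$. The constants below do not depend on $\psi$ or $E$. In \eqref{closed} we have $\|y\one_{|y|\ge1}F\|\le CM$, and $E\le2M^2$ by \eqref{virial}. Using \eqref{closed} first with $w=\chi(y)$ and then with $w=\chi(y/R)$, $R\ge2$, we get
\begin{equation}\label{tail}
\|y\chi(y)Q\psi\|\le CM\,,\qquad \int_{|y|>2R}K_y[Q\psi]\,\D y\le CR^{-2}M^2.
\end{equation}

Let $\psi^0=\psi(\cdot,0)$. Hardy's inequality gives $M^2\le C(\|\psi^0\|^2+E)$. The norm $\|P(y)P(\ell y)\|$ does not depend on $y>0$ and tends to zero as $\ell\to\infty$. We fix $\ell>1$ for which it is at most $\frac12$. The identity $1=P(y)P(\ell y)+P(y)Q(\ell y)+Q(y)$ then implies
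$$
\|\psi^0\|\le2\|Q(y)\psi^0\|+2\|Q(\ell y)\psi^0\|\,.
$$
We square this inequality and average it over $R<y<2R$. Using $\|\psi(\cdot,y)-\psi^0\|^2\le|y|E$ and \eqref{tail}, we get $\|\psi^0\|^2\le C(RE+R^{-3}M^2)$. For a fixed large $R$ this yields $M^2\le CE$.

Now let $R\ge2$ be arbitrary again. Since $\jb{y}^{-1}$ is not integrable, there is a compactly supported $w$ with $0\le w\le1$, $w=1$ on $[-2R,2R]$, and $|w'|\le R^{-1}\jb{y}^{-1}$. From \eqref{IMS2}--\eqref{tail} and $K_y[\psi]\le K_y[Q\psi]$ we obtain
$$
\frac E2\le E\|w\psi\|^2+\|w'\psi\|^2+CR^{-2}M^2\le(C_RE+CR^{-2})E\,.
$$
Choosing $R$ with $CR^{-2}\le\frac14$, we conclude that $E\ge1/(4C_R)$.
\end{proof}

Next we exclude accumulation at the remaining thresholds.

\begin{theorem}\label{th:fin}
Assume \eqref{decay} with $\rho>2$. Then every bounded interval contains only finitely many eigenvalues of $H$, counted with multiplicity. In particular, the discrete spectrum in the subcritical case is finite.
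\end{theorem}

\begin{proof}
By Theorems~\ref{th:main} and~\ref{th:pos} it suffices to consider a neighborhood of $E_*=E_n$. For $\psi\in D(H)$ write $\psi=u\phi_n+r$ with $u=(\phi_n,\psi)_y$. By \eqref{horiz},
\begin{equation}\label{ueq}
-u''=(\phi_n,(H-E_*)\psi)_y+\eta\,,\qquad|\eta(x)|\le C\jb{x}^{-\rho}\|\jb{y}^{-1}\psi(x,\cdot)\|\,.
\end{equation}
Hence $u\in W^{2,2}(\R)$, $r\in D(H)$, and
\begin{equation}\label{req}
\|(H-E_*)r\|\le\|(H-E_*)\psi\|+\|\eta\|+C\|\jb{x}^{-2}u\|\,.
\end{equation}

\emph{Step 1: only the threshold mode matters.} Let $\psi_k$ be finite linear combinations of eigenfunctions with eigenvalues in $[E_*-\delta_k,E_*+\delta_k]$, where $\delta_k\to0$. Put $q_k=(\psi_k,|H-E_*|\psi_k)$. Suppose that $q_k$ and $\|r_k\|$ are bounded and that $\jb{x}^{-1}\psi_k\to0$ weakly. We claim that $\|r_k\|\to0$.

For $\alpha>\frac12$ we have
\begin{equation}\label{small}
\big\||H-E_*|^\alpha\psi_k\big\|^2\le\delta_k^{2\alpha-1}q_k\to0\,.
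\end{equation}
Thus $\psi_k$ and $\Delta\psi_k$ are bounded in $L^2_\mathrm{loc}$, and so $\psi_k\to0$ in $L^2_\mathrm{loc}$. As $\jb{x}^{-1}\psi_k$ is bounded and $\rho>2$, it follows that
\begin{equation}\label{local}
\|\jb{x}\eta_k\|\to0\,,\qquad\|\jb{x}^{-2}u_k\|\to0\,.
\end{equation}
Therefore $r_k\to0$ weakly, and $\|(H-E_*)r_k\|\to0$ by \eqref{req}. Take a real $\varphi\in C_0^\infty$ with $\varphi(E_*)=1$ and with no other threshold in its support. By \eqref{compact},
$$
\|r_k\|^2=(r_k,\varphi(H)r_k)+o(1)=(r_k,\tJ\varphi(\Has)J^*r_k)+o(1)\,.
$$
Let $\Pi$ be the projection which deletes the component $u_n$ of a vector $f$. We can insert $\Pi$ in front of $J^*r_k$, because $(\phi_n,r_k)_y=0$. After that we can replace the first $r_k$ by $\psi_k$ with an error $o(1)$. Indeed, $u_k\phi_n$ is orthogonal to the other oscillator modes, and by Lemma~\ref{l:corr}
$$
|(u_k\phi_n,\tJ_jg)|\le C\|\jb{x}^{-2}u_k\|\,(\|g\|+\|T_jg\|)\,.
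$$
It thus suffices to show that $Z_\pm^*\psi_k\to0$, where $Z_\pm=\tJ\varphi(\Has)\Pi\,\Gamma_\pm$.

Lemma~\ref{l:prop} applies to all the components retained by $\Pi$. Hence \eqref{Cook} holds with $\varphi(\Has)\Pi$ in place of $\varphi(\Has)$, and by \eqref{Bbound} the corresponding operators satisfy $\|B_t\|\le C\jb{t}^{-2}$ and $\|\jb{x}B_t\|\le C\jb{t}^{1-\rho}$. We have $\Omega_\pm^*\psi_k=0$. Using also $|\e^{ia}-1|\le2|a|^{3/4}$ for real $a$, we get
\begin{align*}
\|Z_\pm^*\psi_k\|&\le\int_{\pm t>0}\|B_t^*\e^{-it(H-E_*)}\psi_k\|\,\D t\\
&\le\int_{\pm t>0}\big\|(\jb{x}B_t)^*\jb{x}^{-1}\psi_k\big\|\,\D t+C\big\||H-E_*|^{3/4}\psi_k\big\|\,.
\end{align*}
The integral tends to zero by compactness of $\jb{x}B_t$ and dominated convergence. The last term does so by \eqref{small}. This proves the claim.

\emph{Step 2: eigenvalues above $E_*$.} Suppose that $\psi_k$ are orthonormal eigenfunctions with eigenvalues $E_*+p_k^2$, where $0<p_k\to0$. Step~1 gives $\|r_k\|\to0$. Now $\psi_k$ itself is bounded, so \eqref{ueq} gives $\|\jb{x}^2\eta_k\|\to0$. The function $u_k$ solves $-u_k''-p_k^2u_k=\eta_k$ and vanishes at infinity. Hence for $x>0$
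$$
|u_k(x)|=\bigg|\int_x^\infty\frac{\sin p_k(s-x)}{p_k}\,\eta_k(s)\,\D s\bigg|\le\int_x^\infty s|\eta_k(s)|\,\D s\,,
$$
and similarly for $x<0$. By Hardy's inequality, $\|u_k\|\le2\|x^2\eta_k\|\to0$. This contradicts $\|\psi_k\|=1$.

\emph{Step 3: eigenvalues at or below $E_*$.} Suppose that for each $k$ the eigenfunctions with eigenvalues in $[E_*-1/k,E_*]$ span an infinite-dimensional space. In this space we choose $\psi_k$ such that $\jb{x}^{-1}\psi_k$ is orthogonal to the first $k$ vectors of a fixed orthonormal basis, and
\begin{equation}\label{norm}
\|r_k\|^2+\|\jb{x}^{-1}u_k\|^2+q_k=1\,.
\end{equation}
Step~1 applies, so $\|r_k\|\to0$. We multiply \eqref{ueq} by $\bar u_k$ and integrate. Since $(\psi_k,(H-E_*)\psi_k)=-q_k$, we get from \eqref{small} and \eqref{local}
$$
\|u_k'\|^2+q_k=(u_k,\eta_k)-(r_k,(H-E_*)\psi_k)\to0\,.
$$
Hardy's inequality now gives $\|\jb{x}^{-1}u_k\|\le C(\|u_k'\|+\|\jb{x}^{-2}u_k\|)\to0$, which contradicts \eqref{norm}.
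\end{proof}

\begin{remark}
The theorem fails for $\rho=2$. For $V(z)=\jb{z}^{-2}$ and $\frac14<\lambda<\omega^2$ we have $L>0$, hence $H\ge0$ and $\sigma_\mathrm{ess}(H)=[\omega,\infty)$. On functions $u\phi_0$ the form of $H-\omega$ is that of a one-dimensional operator with potential $-\lambda x^{-2}(1+o(1))$. As $\lambda>\frac14$, there are infinitely many eigenvalues below $\omega$.
\end{remark}

The supercritical operator \eqref{HSmil} has no eigenvalues \cite{So04, NS06}. The regular model behaves differently, as a symmetry argument familiar from waveguide theory \cite{ELV94} shows.

\begin{theorem}\label{th:emb}
Let $V\ge0$ be nonzero and even, and let it satisfy \eqref{decay}. Denote by $\lambda_1<\lambda_2$ the couplings at which the first and the second eigenvalue of $L$ vanish. For any $N$ and $\varepsilon\in(0,\omega)$, and all $\lambda\in(\lambda_1,\lambda_2)$ close enough to $\lambda_2$, the operator $H$ has at least $N$ eigenvalues in $(0,\varepsilon)$, counted with multiplicity. They are embedded in $\sigma_\mathrm{ac}(H)=\R$.
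\end{theorem}

\begin{proof}
For $\lambda_1<\lambda<\lambda_2$ we have $m=1$, $\mu_1<0$, and $h_1$ is even. Hence $\Omega_\pm$ map the component of $T_1$ into functions even in $x$, and on the component of $H_0$ they preserve the parity in $x$. By Theorems~\ref{th:main} and~\ref{th:pos} the part of $H$ odd in $x$ is nonnegative, and its spectrum below $\omega$ is discrete.

Let $h$ be the real, odd, normalized solution of $Lh=0$ at $\lambda=\lambda_2$. For $\psi=g(y)S_yh$ with $g\in C_0^\infty(R,2R)$ we have $\|\psi\|=\|g\|$. Since $(h,\Lambda h)=0$,
$$
(\psi,H\psi)=\|g'\|^2+\|\Lambda h\|^2\|y^{-1}g\|^2+(\lambda_2-\lambda)(h,Vh)\|yg\|^2.
$$
For large $R$ the first two terms together are at most $\frac\varepsilon2\|g\|^2$ on an $N$-dimensional space of functions $g$. For $\lambda$ near $\lambda_2$ the last term is less than $\frac\varepsilon2\|g\|^2$. The minimax principle completes the proof.
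\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Intervals, multiple and singular channels}\label{s:ext}

Consider now $H=-\Delta+U$ with
\begin{equation}\label{multi}
U(x,y)=\omega^2y^2-\sum_{\nu=1}^N\lambda_\nu\,y^2\,V_\nu\big((x-b_\nu)y\big)\,\theta_\nu(x)\,.
\end{equation}
Here the points $b_\nu$ are distinct, the $V_\nu$ are real, bounded and compactly supported, and the $\theta_\nu$ are real, bounded and equal to one near $b_\nu$. This includes both $\theta_\nu=1$ and the cut-offs in $x$ used in \cite{BE14}. We also allow $x$ to be restricted to an interval $(-c,c)$ containing all the $b_\nu$, with Dirichlet, Neumann or periodic conditions. By the commutator argument of \cite[Thms.~X.37, X.38]{RS}, $H$ is essentially self-adjoint on smooth functions of bounded support which satisfy the boundary conditions.

Let $L_\nu$ be the operator \eqref{L} on the whole line with $\lambda_\nu V_\nu$ in place of $\lambda V$. Let $\Has$ be the direct sum of $H_0$ and of the operators $-\D^2/\D y^2+\mu y^2$, one for each nonpositive eigenvalue $\mu$ of each $L_\nu$. In the interval case $H_0$ and its thresholds are omitted.

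\begin{theorem}
Theorem~\ref{th:main} holds for the potential \eqref{multi}, with $J$ as defined below. The eigenvalues, counted with multiplicity, have no finite accumulation point, with the possible exception of zero when $0\in\sigma(L_\nu)$ for some $\nu$.
\end{theorem}

\begin{proof}
Let $H_\nu$ be the operator \eqref{H} with the profile $\lambda_\nu V_\nu$, shifted to $x=b_\nu$. Choose real $\zeta_\nu\in C_0^\infty$ with disjoint supports away from the boundary, equal to one near $b_\nu$. Put $\sigma_\nu=\zeta_\nu(x)\chi(y/Y)$, where $Y\ge2$ is so large that $H$ and $H_\nu$ coincide on $\mathrm{supp}\,\sigma_\nu$. For the vertical channels we use the maps $J_j$ and $\tJ_j$ of $H_\nu$, multiplied by $\sigma_\nu$. In the term $\chi(x)f_0$ we replace $\chi$ by a smooth $\zeta_0$ which vanishes near all the $b_\nu$ and equals one for large $|x|$. In the interval case we put $\zeta_0=0$.

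The coefficients of $[\Delta,\sigma_\nu]$ are supported where $|y|\le2Y$, or where $h_j((x-b_\nu)y)$ and its derivative are exponentially small in $|y|$. Hence Lemma~\ref{l:corr} remains valid. The bound \eqref{horiz} holds for $U-\omega^2y^2$ with any $\rho<\frac52$.

Part (a) of Lemma~\ref{l:apriori} is unchanged. The proof of (b) gives $\|\nabla(w\psi)\|+\|yw\psi\|\le C\|\psi\|_H$ for every smooth $w(x)$ which is constant outside a compact set and vanishes near all the $b_\nu$. These two bounds imply $\|\sigma_\nu\psi\|_{H_\nu}\le C\|\psi\|_H$, so (c) and (d) for $H_\nu$ apply to $\sigma_\nu\psi$. Finally,
$$
1-JJ^*=\Big(1-\zeta_0^2-\sum_\nu\sigma_\nu^2\Big)+\sum_\nu\sigma_\nu Q_\nu\sigma_\nu\,,
$$
where $Q_\nu$ is the projection $Q$ of $H_\nu$. Both terms vanish for large $|x|$. Applied to $\psi$, they have norm $\mathcal O(R^{-1})\|\psi\|_H$ on the set $|y|>R$, so compactness follows as before. With these facts the proof of Theorem~\ref{th:main} and the three steps in the proof of Theorem~\ref{th:fin} apply without change.
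\end{proof}

Thus the transition on an interval is governed by the whole-line operators $L_\nu$, whatever the length of the interval and the boundary conditions. This sharpens \cite[Thm.~4.1]{BE14}, where the Dirichlet comparison operator on $(-c,c)$ is required to have negative spectrum. It also shows that in the Dirichlet case of \cite[Cor.~2.2]{BE14} the whole-line operator has to be used.

We finish with the original model. By reflection in $y$ we may suppose that $\lambda>0$. After rescaling $y$ by $\sqrt2$, the operator \eqref{HSmil} becomes $H_0+2^{-1/2}\lambda y\delta(x)$ with $\omega=\frac12$. By \cite[Thm.~4.1]{NS06} it is essentially self-adjoint on finite sums $\psi=\sum u_n(x)\phi_n(y)$ such that the $u_n$ are continuous, belong to $W^{2,2}$ on both half-lines, and
$$
\partial_x\psi(0+,y)-\partial_x\psi(0-,y)=2^{-1/2}\lambda y\,\psi(0,y)\,.
$$
Put $\mu=\frac14-\frac18\lambda^2$. For $\lambda<\sqrt2$ let $\Has=H_0$. For $\lambda\ge\sqrt2$ let $\Has=H_0\oplus T$, where $T=-\D^2/\D y^2+\mu y^2$ acts on $L^2(-\infty,0)$ with the Dirichlet condition.

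\begin{theorem}\label{th:sing}
Theorem~\ref{th:main} holds for $H_\mathrm{Sm}$. In particular, $\sigma_\mathrm{sc}(H_\mathrm{Sm})=\emptyset$ for every value of the coupling constant.
\end{theorem}

\begin{proof}
For $\pm y>0$, formula \eqref{scaling} holds with $L_\pm=-\D^2/\D z^2+\frac14\pm2^{-1/2}\lambda\delta(z)$. We have $L_+\ge\frac14$. The spectrum of $L_-$ below $\frac14$ consists of the eigenvalue $\mu$, with the eigenfunction $h=\sqrt a\,\e^{-a|z|}$, $a=2^{-3/2}\lambda$. If $\mu\le0$, we define $P$, $J_1$ and $\tJ_1$ as before for $y<0$ and let them vanish for $y>0$. If $\mu>0$, we put $P=0$.

The proof of Lemma~\ref{l:apriori} applies on the core described above; for part (a) one uses $K_y\ge-\frac12\partial_x^2-Cy^2$. The functions $h$ and $z^2h$ belong to $D(L_-)$, their images under $\Lambda$ and $\Lambda^2$ decay exponentially, and $(L_--\mu)(z^2h)=-4\Lambda h$. So the computation in Lemma~\ref{l:corr} is unchanged, and integration by parts against the core shows that $\tJ_1g$ is in the operator domain.

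On the component $f_0$ we now take $\tJ f_0=Jf_0=\chi(x)f_0$. Then $B(u\phi_n)=-(2\chi'u'+\chi''u)\phi_n$, whose norm is at most $C(\|\jb{x}^{-2}u\|+\|\jb{x}^{-2}u''\|)$. This replaces \eqref{horiz}. Finally, Lemma~\ref{l:prop} applies to $T$, because $T$ is the odd part of the whole-line operator and $\Gamma_\pm$ commute with the reflection. The proof of Theorem~\ref{th:main} can now be repeated.
\end{proof}

By \cite[Thm.~5.2]{NS06} the operator $H_\mathrm{Sm}$ has no eigenvalues in $[\frac12,\infty)$, and none at all if $|\lambda|\ge\sqrt2$. Together with Theorem~\ref{th:sing} this gives the following conclusion.

\begin{corollary}
The spectrum of $H_\mathrm{Sm}$ is purely absolutely continuous if $|\lambda|\ge\sqrt2$. For $|\lambda|<\sqrt2$ it is purely absolutely continuous in $[\frac12,\infty)$.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
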